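\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem*{tma}{Theorem \ref{main}}
\newtheorem*{tmb}{Theorem \ref{embed}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Gal}{{\rm Gal}(\Qb/\mathbb{Q})}
\newcommand{\Br}{{\rm Br}}
\newcommand{\Conf}{{\rm Conf}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Sym}{{\rm Sym}}

\title{Indecomposable branched coverings and the absolute Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A branched covering of degree $d\geq3$ whose monodromy group contains $A_d$ is indecomposable. We prove that the absolute Galois group of $\mathbb{Q}$ acts faithfully on the coverings of the sphere with three branch points and monodromy group $A_d$. Hence it acts faithfully on regular dessins d'enfants with simple automorphism group. We also show that, over any closed surface, the topological classification of coverings with alternating or symmetric monodromy contains that of all branched coverings.
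\end{abstract}

\section*{Introduction}

In 1922 Ritt \cite{Ritt} related the decompositions of a map to the blocks of its monodromy group. In 2007 Bedoya and Gon\c calves \cite{BG} proved that every non-trivial admissible branch datum on a closed surface $N$ with $\chi(N)\leq0$ has an indecomposable realization. They presented this as a step towards a classification of branched coverings, and pointed to its connection with the inverse Galois problem. The projective plane was studied later in \cite{BG2,BGK}. It is natural to ask whether the classification becomes simpler once one restricts to indecomposable coverings.

The question has an arithmetic side. A connected covering of the sphere branched within $\{0,1,\infty\}$ is called a \emph{dessin}, and $\Gal$ acts on the isomorphism classes of dessins. This action is faithful by the theorem proved by Bely\u{\i} \cite{Be} in 1979. Lenstra showed that it is faithful on trees (see \cite{Sch}). In 2007 Girondo and Gonz\'alez-Diez \cite{GG} showed that it is faithful in each genus, and in 2015 Gonz\'alez-Diez and Jaikin-Zapirain \cite{GJ} did so for the regular dessins of each hyperbolic type. None of these results controls the monodromy group, and the coverings of Bely\u{\i} and Lenstra are built as compositions. A restriction on the group can change the picture completely. Guillot \cite{Gu} proved in 2018 that dessins with monodromy group ${\rm PSL}(2,q)$ have solvable fields of moduli, of bounded derived length.

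Call a covering of degree $d\geq 3$ \emph{alternating} if its monodromy group is $A_d$, and \emph{full} if that group is $A_d$ or $\Sigma_d$. Full coverings are indecomposable. Our main result is the following.

\begin{tma}
The group $\Gal$ acts faithfully on alternating dessins. More precisely, for every dessin $f$ there are two alternating dessins, of arbitrarily large degrees, such that every element of $\Gal$ fixing both of them fixes $f$.
\end{tma}

We know of no earlier proof of faithfulness on dessins with simple monodromy groups. The theorem implies that every number field lies in the compositum of the fields of moduli of two alternating dessins. It also implies faithfulness over base curves of any genus. We do not prove that every number field is itself the field of moduli of an alternating dessin.

The construction behind the theorem also answers the topological question.

\begin{tmb}
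For every $m$ there is $n_0$ with the following property. Let $N$ be a closed connected surface and let $B,P\subset N$ be disjoint finite sets with $|P|\geq n_0$. Then there is an injective map $f\mapsto f^\sharp$, from isomorphism classes of coverings of degree at most $m$ branched within $B$ to isomorphism classes of full coverings branched within $B\cup P$, which commutes with all homeomorphisms of $N$ preserving $B$ and $P$.
\end{tmb}

Several ideas in the proofs come from earlier work. Dunfield and Thurston \cite{DT} and Roberts and Venkatesh \cite{RV} obtained alternating monodromy by applying a connectivity theorem to products of simple groups. Hurwitz spaces were used to produce dessins by Diaz, Donagi and Harbater \cite{DDH}, and were pulled back along pencils by Roberts \cite{Ro}. Our manipulation of chords resembles that of Esterov and Lang \cite{EL}. We add two things. The first is a Hurwitz space with full monodromy from which a given covering can be recovered. The second is a pencil with only three singular fibres whose braid monodromy is large modulo powers of Dehn twists. The classification of finite simple groups is used through the list of $6$-transitive groups.

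There are four sections. Section 1 collects notation and known results. Section 2 constructs the Hurwitz spaces and proves Theorem \ref{embed}. Section 3 states a result on the pencil and deduces Theorem \ref{main} from it. That result is proved in Section 4.

\section{Preliminaries, terminology and notation}

\subsection{On permutation groups}

We use the following facts; see \cite{DM}.
\begin{itemize}
\item A $6$-transitive group of degree $d\geq7$ contains $A_d$.
\item A primitive group of degree $d>8$ containing a product of two disjoint transpositions contains $A_d$ (Jordan).
\item For $d\geq7$ the simple group $A_d$ has trivial centralizer in $\Sigma_d$ and no proper subgroup of index less than $d$. Its subgroups of index $d$ are the point stabilizers.
\item Finitely many epimorphisms from a group onto non-abelian simple groups give an epimorphism onto their product, unless two of them have the same kernel.
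\end{itemize}

Throughout, $S$ is the Mathieu group $M_{11}$. It is simple, its outer automorphism group and its Schur multiplier are trivial, it has one class of involutions, and it contains $\Sigma_3$ (see \cite{At}).

\begin{lema}\label{transfer}
Let a group $\mathcal B$ act on finite sets $X,X'$, each with more than $n\geq6$ elements, and suppose that its image in $\Sym(X)$ contains $\Alt(X)$. Let $H_0$ be a normal subgroup of a subgroup $\mathcal B_1$ of index at most $n$. If $H_0$ acts non-trivially on $X$, then its image contains $\Alt(X)$. If moreover $\mathcal B$ is transitive on $X\times X'$, then $X$ and $X'$ are not isomorphic as $H_0$-sets.
\end{lema}

\begin{proof}
The image of $\mathcal B_1$ meets $\Alt(X)$ in a subgroup of index less than $|X|$, so it contains $\Alt(X)$. The same then holds for its non-trivial normal subgroups.

An isomorphism of $H_0$-sets $X\to X'$ would be unique, since $\Alt(X)$ has trivial centralizer. Its graph would therefore be invariant under $\mathcal B_1$. But every orbit of $\mathcal B_1$ on $X\times X'$ has at least $|X||X'|/n>|X|$ elements.
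\end{proof}

\subsection{On branched coverings and braids}

Let $N$ be a closed connected surface, $B\subset N$ a finite set and $Y=N-B$. All branched coverings are connected. A covering $f$ branched within $B$ is determined, up to isomorphism over $N$, by the transitive action of $\pi_1(Y)$ on its fibre $\Omega_f$. It is indecomposable exactly when this action is primitive \cite{BG}.

Let $\Conf_n(Y)$ be the space of $n$-element subsets of $Y$, and let $\Br_n(Y)$ be its fundamental group at a point $Q$. This group acts on $\pi_1(Y-Q)$ by outer automorphisms, so it permutes the normal subgroups. A disc containing $Q$ gives standard braids $\sigma_1,\dots,\sigma_{n-1}$, which act on monodromy tuples by Hurwitz moves.

An \emph{arc} is an embedded arc in $Y$ with both ends in $Q$ and no other point in $Q$, taken up to isotopy. For oriented $Y$, let $\tau_\alpha$ be the half twist along $\alpha$. Then $g\tau_\alpha g^{-1}=\tau_{g(\alpha)}$, and half twists along disjoint arcs commute. If $\alpha$ and $\alpha'$ meet only in one common end, the braid relation gives
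\begin{equation}\label{braid}
\tau_\alpha\tau_{\alpha'}(\alpha)=\alpha'=\tau_\alpha^{-1}\tau_{\alpha'}^{-1}(\alpha).
\end{equation}

We need the following case of the Conway--Parker theorem.

\begin{thm}[See \cite{Wo}, and the appendix of \cite{FV}]\label{CP}
Let $K$ be a finite perfect group with trivial Schur multiplier, generated by a conjugacy class $C$. For all sufficiently large $n$ and all $g\in K$, there are tuples in $C^n$ which generate $K$ and have product $g$, and they form one orbit under Hurwitz moves.\qed
\end{thm}

\section{Encoding a covering in a full covering}

Fix $Q\in\Conf_n(Y)$. Put $\pi=\pi_1(Y-Q)$ and let $T$ be the kernel of $\pi\to\pi_1(Y)$. Denote by $t_i$ the loops around the points of $Q$, and by $x_j$ the loops around the points of $B$.

\begin{defi}\label{X}
For a covering $f$ branched within $B$, let $X(f,Q)$ be the set of normal subgroups $L$ of finite index in $\pi$ such that:
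\begin{enumerate}
\item[(1)] $TL/L$ is a direct product of copies of $S$, with trivial centralizer in $\pi/L$;
\item[(2)] the set of its simple factors, on which $\pi/T$ acts by conjugation, is isomorphic to $\Omega_f$;
\item[(3)] every $t_i$ projects to an involution in every factor;
\item[(4)] a power of $x_j$ which normalizes a factor centralizes it.
\end{enumerate}
\end{defi}

The group $\Br_n(Y)$ acts on this finite set. By (2), non-isomorphic coverings give disjoint sets.

We describe several such sets at once. Given coverings $f_1,\dots,f_r$, not necessarily distinct, let $\Omega$ be the disjoint union of their fibres and let $\varphi:\pi\to\Sym(\Omega)$ be the action on it. Put
\[
K=S^\Omega,\qquad G=K\rtimes\varphi(\pi).
\]
Let $C\subset K$ consist of the elements whose coordinates are all involutions. It is a single conjugacy class of $K$, and it generates $K$. Moreover, $K$ is perfect with trivial Schur multiplier.

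Call an epimorphism $\psi:\pi\to G$ \emph{adapted} if it lifts $\varphi$, sends every $t_i$ into $C$, and sends every $x_j$ to a $K$-conjugate of $\varphi(x_j)$. Then $\psi(T)=K$, because $\psi(T)$ is a normal subgroup of $K$ meeting $C$. Let $L_i(\psi)$ be the kernel of the action of $\pi$ on $S^{\Omega_{f_i}}$ by conjugation through $\psi$.

\begin{lema}\label{tuples}
The map $\psi\mapsto(L_1(\psi),\dots,L_r(\psi))$ sends the adapted epimorphisms onto the set of tuples of pairwise distinct subgroups $L_i\in X(f_i,Q)$.
\end{lema}

\begin{proof}
An element of a wreath product is conjugate, by the base group, to its underlying permutation exactly when all its cycle products are trivial. Since $S$ has trivial centre, this is what (4) expresses. So $L_i(\psi)\in X(f_i,Q)$, and these subgroups are distinct because $\psi(T)=K$.

Conversely, let distinct subgroups $L_i$ be given. Use (2) to identify $TL_i/L_i$ with $S^{\Omega_{f_i}}$. Conjugation gives a homomorphism
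\[
\psi_i:\pi\longrightarrow{\rm Aut}(S^{\Omega_{f_i}})=S^{\Omega_{f_i}}\rtimes\Sym(\Omega_{f_i}),
\]
whose kernel is $L_i$ by (1). Together these define $\psi:\pi\to G$, and it remains to show that $\psi(T)=K$.

If not, two coordinate maps $T\to S$ have the same kernel. They belong to different indices $i\neq j$. Since $\pi$ is transitive on each fibre, conjugating this equality gives $L_i\cap T=L_j\cap T$. By (1), $L_i$ is the centralizer of $T/(L_i\cap T)$ in $\pi$. Hence $L_i=L_j$, a contradiction.
\end{proof}

\begin{prop}\label{hurwitz}
For every $m$ there is $n_0\geq6$ such that the following holds for all $Y$, all $n\geq n_0$ and all coverings $f,f'$ of degree at most $m$ branched within $B$.
\begin{enumerate}
\item[(a)] The set $X(f,Q)$ has more than $n$ elements, and $\Br_n(Y)$ induces at least its alternating group.
\item[(b)] If $f\not\cong f'$, then $\Br_n(Y)$ is transitive on $X(f,Q)\times X(f',Q)$.
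\item[(c)] For any disc containing $Q$, the braids $\sigma_1^2$ and $\sigma_1\sigma_3^{-1}$ act non-trivially on $X(f,Q)$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $r\leq6$ coverings of degree at most $m$. Only finitely many groups $K$ occur, so the bounds on $n$ below depend only on $m$.

Choose a base point $o$ outside the given disc. Cut $Y$ along standard loops $a_j$ at $o$, for the handles or cross-caps, and along paths from $o$ to the points of $B$, all missing that disc. What remains is an open disc containing $Q$. The group $\pi$ is generated by the $a_j,x_j,t_i$, with one relation $w\,t_1\cdots t_n=1$, where $w$ is a word in the $a_j,x_j$. Braids avoiding $o$ permute the adapted epimorphisms. We show in three steps that they do so transitively.

\medskip\noindent I) \emph{Without changing any $\psi(a_j)$ or $\psi(x_j)$, we can make $\psi(t_1)=\psi(t_2)$ any prescribed element of $C$, and make the other $\psi(t_i)$ generate $K$.}

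Let $\kappa=|C|$ and $n\geq\kappa(2\kappa+3)$. Some $c\in C$ occurs at least $2\kappa+3$ times among the $\psi(t_i)$. Bring these entries to the front by Hurwitz moves. This gives $\kappa+1$ pairs $(c,c)$ and a spare copy of $c$.

A small disc around one pair has trivial boundary monodromy. Dragging that disc along a loop leaves all the other generators unchanged, and conjugates the pair by the image of the loop. The other generators still generate $G$, thanks to the spare copy. So each pair can be replaced by $(c',c')$ for any $c'\in C$. Use the first pair for the prescribed element, and the other $\kappa$ pairs for all the elements of $C$.

\medskip\noindent II) \emph{We can make $\psi$ agree with $\varphi$ on all $a_j$ and $x_j$.}

Move the first point of $Q$ along a loop which crosses one cut once and misses the other cuts. If the cut is $a_j$, this multiplies $a_j$ by $gt_1^{\pm1}g^{-1}$. If the cut leads to a point of $B$, it conjugates the corresponding $x_j$ by such an element. The path can be chosen so that $g$ is a word in the $a$'s and $x$'s. The remaining $a$'s and $x$'s do not change.

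By I), we can first arrange that $\psi(gt_1^{\pm1}g^{-1})$ is any element of $C$. Repeating the two operations, we can multiply $\psi(a_j)$, or conjugate $\psi(x_j)$, by any element of $K$. This proves II).

\medskip\noindent III) After II) we have $\psi(t_1)\cdots\psi(t_n)=1$. After applying I) once more, these elements generate $K$. Theorem \ref{CP} shows that adapted epimorphisms of this form exist and lie in one orbit.

\medskip
By Lemma \ref{tuples}, the case $r=2$ gives (b). The case $r=6$ with $f_1=\dots=f_6=f$ shows that the action on $X(f,Q)$ is $6$-transitive.

Now take $r=1$. Two adapted epimorphisms with the same kernel differ by an automorphism of $G$. So if they agree on some $t_i$ whose images generate $K$, they agree on all the $t_i$.

Put $\psi=\varphi$ on the $a_j,x_j$. Fix a final block of the $\psi(t_i)$, of bounded length, which generates $K$, has product $1$, and leaves an even number of places. Fill those places with arbitrary pairs $(c,c)$. This gives exponentially many different kernels, so $|X(f,Q)|>n$ for large $n$, and (a) follows.

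For (c), choose $\psi(t_1),\psi(t_2)$ generating $\Sigma_3$ in some coordinate. Complete the tuple so that $\psi(t_5),\dots,\psi(t_n)$ generate $K$ and the total product is $1$. Both braids in (c) change $\psi(t_1)$ and fix $\psi(t_5),\dots,\psi(t_n)$. Hence they change the kernel.
\end{proof}

\begin{thm}\label{embed}
For every $m$ there is $n_0$ with the following property. Let $N$ be a closed connected surface and let $B,P\subset N$ be disjoint finite sets with $|P|\geq n_0$. Then there is an injective map $f\mapsto f^\sharp$, from isomorphism classes of coverings of degree at most $m$ branched within $B$ to isomorphism classes of full coverings branched within $B\cup P$, which commutes with all homeomorphisms of $N$ preserving $B$ and $P$.
\end{thm}

\begin{proof}
Put $n=|P|+1$. As $q$ varies in $Y-P$, the sets $X(f,P\cup\{q\})$ form a finite covering of $Y-P$. Let $f^\sharp$ be its extension over $N$. Definition \ref{X} involves no choices, so this construction commutes with homeomorphisms.

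The monodromy of $f^\sharp$ is the action of the subgroup $H_0\subset\Br_n(Y)$ obtained by moving $q$ alone. This subgroup is normal in the subgroup of index $n$ which returns $q$ to itself. It contains $\sigma_1^2$ when $q$ is numbered first. Proposition \ref{hurwitz} and Lemma \ref{transfer} now show that $f^\sharp$ is connected and full, and that $f\not\cong f'$ implies $f^\sharp\not\cong f'^\sharp$.
\end{proof}

A homeomorphism preserving $B$ can be isotoped relative to $B$ so as to preserve $P$. Thus $f$ and $f'$ are equivalent under a homeomorphism of $(N,B)$ if and only if $f^\sharp$ and $f'^\sharp$ are equivalent under a homeomorphism of $(N,B,P)$.

\section{The Galois action on alternating dessins}

Theorem \ref{embed} adds many branch points. To obtain a dessin we must instead move all the points of $Q$ together, along a curve with only three punctures.

Let $U$ and $V$ be two copies of $\mathbb P^1-\{0,1,\infty\}$, and take $Y=U$. For a dessin $f$, the sets $X(f,Q)$ form a finite covering of $\Conf_n(U)$. By Riemann's existence theorem, it is a finite \'etale covering $\mathcal X_f$ defined over $\Qb$.

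\begin{lema}\label{galois}
For $\gamma\in\Gal$ we have $(\mathcal X_f)^\gamma\cong\mathcal X_{f^\gamma}$ over $\Conf_n(U)$.
\end{lema}

\begin{proof}
Choose $Q$ to consist of rational points. The universal family of curves $U-Q$ over $\Conf_n(U)$ is defined over $\mathbb Q$. It is the complement of an \'etale divisor in a smooth proper family. Hence the arithmetic fundamental group of $\Conf_n(U)$ acts by outer automorphisms on the profinite completion $\widehat\pi$, extending the action of the braid group (see \cite[Expos\'e XIII]{SGA}).

This action permutes the inertia subgroups over $Q$, and preserves the classes of inertia subgroups over $0$, $1$ and $\infty$. On the quotient $\widehat{\pi_1(U)}$ it induces the usual outer Galois action. The conditions in Definition \ref{X} involve only this quotient and these subgroups, and do not depend on their generators. Thus an element lying over $\gamma$ carries $X(f,Q)$ to $X(f^\gamma,Q)$, which is the assertion.
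\end{proof}

For $n>8$, take a path with five vertices coloured black, white, black, white, black. Attach $n-4$ white leaves to its first vertex. This plane tree has $n$ edges. It determines a dessin $\beta=\beta_n:\mathbb P^1\to\mathbb P^1$ with branch data
\[
[n-3,2,1]\ \text{over }0,\qquad [2,2,1,\dots,1]\ \text{over }1,\qquad [n]\ \text{over }\infty .
\]
Place its zeros of orders $n-3$, $2$, $1$ at $0$, $1$, $\infty$ respectively. Then $\beta$ is a uniquely determined rational function with algebraic coefficients. So an element of $\Gal$ which fixes the dessin fixes this function.

If $n$ is prime, the monodromy group of $\beta$ is primitive. It is generated by an $n$-cycle and a product of two transpositions, so it is $A_n$ by Jordan's theorem.

The fibres of $\beta$ define a morphism
\[
\iota:V\longrightarrow\Conf_n(U),\qquad t\longmapsto\beta^{-1}(t).
\]
Let $\Gamma\subset\Br_n(U)$ be the image of $\pi_1(V)$. We identify $\Br_n(U)$ with the mapping class group of $(U,Q)$ fixing each of the three punctures. The next theorem is proved in Section 4.

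\begin{thm}\label{pencil}
Let $e\geq1$, and suppose that $n\equiv1\pmod{2e}$ and $n>14e$.
\begin{enumerate}
\item[(a)] The group $\Gamma$ is generated by two elements, each a product of an even number of half twists. All these half twists are conjugate in $\Br_n(U)$.
\item[(b)] Let $H\subset\Br_n(U)$ be a subgroup containing $\Gamma$ and the $e$-th power of every Dehn twist. Then $H$ contains a normal subgroup of $\Br_n(U)$ which contains $\sigma_1\sigma_3^{-1}$, for a suitable disc containing $Q$.
\end{enumerate}
\end{thm}

\begin{thm}\label{main}
The group $\Gal$ acts faithfully on alternating dessins. More precisely, for every dessin $f$ there are two alternating dessins, of arbitrarily large degrees, such that every element of $\Gal$ fixing both of them fixes $f$.
\end{thm}

\begin{proof}
Let $m=\deg f$ and $e=|S|\,m!$. By Dirichlet's theorem there are arbitrarily large primes $n\equiv1\pmod{2e}$. Take one with $n>14e$ and $n\geq n_0$, where $n_0$ is given by Proposition \ref{hurwitz}. For every dessin $g$ of degree $m$, put $g^\flat=\iota^*\mathcal X_g$. This is the covering of $V$ given by the action of $\Gamma$ on $X(g,Q)$.

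For $L\in X(g,Q)$, the exponent of $\pi/L$ divides $e$. The $e$-th power of a Dehn twist changes a loop only by inserting $e$-th powers, so it fixes $L$.

Let $H$ consist of the braids which act like some element of $\Gamma$ on the disjoint union of the sets $X(g,Q)$, where $g$ runs over the dessins of degree $m$. Theorem \ref{pencil}(b) applies to $H$. The normal subgroup which it provides acts non-trivially on each $X(g,Q)$, by Proposition \ref{hurwitz}(c). Lemma \ref{transfer} gives two conclusions:
\begin{itemize}
\item $g^\flat$ is a full dessin of degree greater than $n$;
\item $g^\flat\cong g'^\flat$ implies $g\cong g'$.
\end{itemize}
By Theorem \ref{pencil}(a), $\Gamma$ acts by even permutations. So $g^\flat$ is alternating.

The two dessins we want are $\beta_n$ and $f^\flat$. Suppose that $\gamma$ fixes both. Since it fixes $\beta_n$, it fixes the morphism $\iota$. Lemma \ref{galois} then gives
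\[
(f^\gamma)^\flat\cong(f^\flat)^\gamma\cong f^\flat ,
\]
and therefore $f^\gamma\cong f$. Faithfulness follows, because by Bely\u{\i}'s theorem every $\gamma\neq1$ moves some dessin $f$.
\end{proof}

\begin{cor}
Every number field is contained in the compositum of the fields of moduli of two alternating dessins. The group $\Gal$ acts faithfully on the regular dessins whose automorphism group is a simple alternating group.
\end{cor}

\begin{proof}
Write the field as $\mathbb Q(j)$, and apply Theorem \ref{main} to a dessin on the elliptic curve with invariant $j$. For the second statement, an alternating dessin of degree $d\geq7$ is determined by its Galois closure, since the subgroups of index $d$ in $A_d$ are conjugate.
\end{proof}

\begin{cor}
Let $N$ be a smooth projective geometrically connected curve over a number field $k$. Let $p:N\to\mathbb P^1$ be a non-constant morphism over $k$, and let $B\supset p^{-1}\{0,1,\infty\}$ be a finite Galois-stable set. Then ${\rm Gal}(\Qb/k)$ acts faithfully on the alternating coverings of $N$ branched within $B$.
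\end{cor}

\begin{proof}
Let $\gamma\neq1$. By Theorem \ref{main}, it moves an alternating dessin $g$ of some degree $d>\max(6,\deg p)$. The monodromy homomorphisms of $g$ and $g^\gamma$ have different kernels, so $\pi_1(V)$ is transitive on $\Omega_g\times\Omega_{g^\gamma}$.

The image of $\pi_1(N-B)$ has index at most $\deg p<d$ in $\pi_1(V)$. Hence it still maps onto $A_d$, and its orbits on $\Omega_g\times\Omega_{g^\gamma}$ have more than $d$ elements. Thus $p^*g$ is alternating and is not isomorphic to $p^*(g^\gamma)=(p^*g)^\gamma$.
\end{proof}

\section{Proof of Theorem \ref{pencil}}

We first describe $\Gamma$. We then use the powers of Dehn twists to isolate one rotation, and deduce from it that many half twists are congruent modulo $H$.

\subsection*{The braids of the pencil}

Take $t=2$ as base point, so that $Q=\beta^{-1}(2)$. The set
\[
\Delta=\beta^{-1}\bigl(\{|t|\geq2\}\cup\{\infty\}\bigr)
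\]
is a closed disc in $U$. An $n$-th root of $2/\beta$ identifies it with the unit disc, and identifies $Q$ with the vertices of a regular $n$-gon. Number these vertices cyclically by $\mathbb Z/n$. Put $k=2e$. Let $s_j$ be the side joining $j$ to $j+1$, and let $c_j$ be the straight chord joining $j$ to $j+k$.

Two components $h,h'$ of $\beta^{-1}[1,2]$ contain a double point of $\beta$. They are disjoint arcs, and they cut the complement of $\Delta$ into three regions. Each region contains one zero of $\beta$, and borders as many components of $\partial\Delta-Q$ as the order of that zero. In our tree the double zero lies between the other two. So we can choose the numbering and the names so that
\[
h\ \text{joins }0\text{ to }3,\qquad h'\ \text{joins }1\text{ to }2 .
\]

Three loops in $V$ give the following elements of $\Gamma$.
\begin{itemize}
\item The circle $|t|=2$ gives the rotation $\delta$ of the polygon by one step. Either $\delta$ or $\delta^{-1}$ is a product of $n-1$ half twists along sides.
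\item The loop which follows $[1,2]$ and encircles $1$ gives $y=\tau_h\tau_{h'}$.
\item Consider a loop which follows a semicircle with diameter $[0,2]$ and encircles $0$. The lifts of the semicircle form three disjoint stars, centred at the zeros of orders $n-3$, $2$ and $1$. The braid is the product $\rho_1\rho_2\rho_3$ of the rotations by one step of disc neighbourhoods of these stars.
\end{itemize}
Of the two semicircles, choose the one for which the first star has ends $3,4,\dots,n-1$. Orient the loop so that $\rho_1$ takes $3$ to $4$.

The first two loops generate $\pi_1(V)$, and $n-1$ is even. The half twists along the sides, $h$ and $h'$ are conjugate by \eqref{braid}. This proves (a).

\subsection*{Equivalent arcs}

Write $\alpha\sim\alpha'$ if $\tau_\alpha\tau_{\alpha'}^{-1}\in H$. This is an equivalence relation on arcs, and it is preserved by $H$. The inclusion $U\subset\mathbb C$ and the exponent sum in Artin's braid group give a homomorphism $\deg:\Br_n(U)\to\mathbb Z$. Every half twist has degree $1$.

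\begin{lema}\label{differences}
Let $E$ be a set of equivalent arcs such that, for any two members, some member is disjoint from both. Then $H$ contains every element of degree zero in the group $J_E=\langle\tau_\alpha:\alpha\in E\rangle$.
\end{lema}

\begin{proof}
Let $J_0\subset H$ be generated by the elements $\tau_\alpha\tau_{\alpha'}^{-1}$ with $\alpha,\alpha'\in E$. Choose $\eta\in E$ disjoint from $\alpha$ and $\alpha'$. Then
\[
\tau_\alpha^{-1}\tau_{\alpha'}=(\tau_\eta\tau_\alpha^{-1})(\tau_{\alpha'}\tau_\eta^{-1})\in J_0 .
\]
Hence $\tau_\xi^{\pm1}\tau_{\xi'}^{\mp1}\in J_0$ for all $\xi,\xi'\in E$.

Since $\tau_\eta$ commutes with $\tau_\alpha\tau_{\alpha'}^{-1}$, conjugating this element by $\tau_\xi^{\pm1}$ is the same as conjugating it by $\tau_\xi^{\pm1}\tau_\eta^{\mp1}\in J_0$. So $J_0$ is normal in $J_E$. The quotient is generated by one half twist, and thus $J_0=J_E\cap\ker(\deg)$.
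\end{proof}

We now prove (b) in five steps.

\begin{enumerate}
\item[I)] \emph{The braid $\theta=\rho_1^k$ belongs to $H$, and
\[
\theta(h')=h',\qquad \theta(c_3)=c_{3+k},\qquad \theta(h)=\tau_{c_3}^{\pm1}(h).
\]}

\begin{proof}
The braids $\rho_2^2$ and $\rho_3$ are Dehn twists or their inverses, so $\rho_2^k,\rho_3^k\in H$. The $\rho_i$ commute and their product lies in $\Gamma$. Hence $\theta\in H$.

For $3\leq j\leq n-2$, the legs of the first star ending at $j$ and $j+1$ bound, together with a component of $\partial\Delta-Q$, a sector containing no puncture and no further point of $Q$. We can therefore enlarge the neighbourhood of the star to a disc $D$ which contains these sectors and the convex hull in $\Delta$ of $3,\dots,n-1$. The disc $D$ misses $h'$, and meets $h$ only in a terminal segment at $3$.

Seen from the centre of the star, the chord $c_3$ passes outside the points $4,\dots,k+2$. Rotation by $k$ steps takes it to the corresponding arc from $3+k$ to $3+2k$, which is $c_{3+k}$. Here we use $3+2k\leq n-1$.

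The same rotation drags the end of $h$ from $3$ to $3+k$, along the outer side of the intervening points. Thus $\theta(h)$ follows $h$, passes beside the point $3$, and continues along $c_3$. According to the side on which it passes, this arc is $\tau_{c_3}(h)$ or $\tau_{c_3}^{-1}(h)$.
\end{proof}

\item[II)] \emph{We have $\tau_{c_3}\tau_{h'}\in H$, and the arcs $h,c_0,\dots,c_{n-1}$ are all equivalent.}

\begin{proof}
By I), $\theta y\theta^{-1}=\tau_{\theta(h)}\tau_{h'}$. The arcs $h$ and $c_3$ meet only at $3$, so \eqref{braid} gives $\tau_h^{\pm1}(\theta(h))=c_3$. Both are disjoint from $h'$. Conjugating $\theta y\theta^{-1}$ by $y^{\pm1}$ therefore gives $\tau_{c_3}\tau_{h'}\in H$. Comparing this element with $y$, we get $h\sim c_3$.

A further conjugation by $\theta$ gives $\tau_{c_{3+k}}\tau_{h'}\in H$, so $c_3\sim c_{3+k}$. Applying powers of $\delta$, we obtain $c_j\sim c_{j+k}$ for every $j$. Since $k$ is prime to $n$, all the $c_j$ are equivalent.
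\end{proof}

\item[III)] \emph{Every side $s_j$ is equivalent to $c_0$.}

\begin{proof}
Since $n\equiv1\pmod k$, the chords $c_0,c_k,\dots,c_{n-1-k}$ form a simple path from $0$ to $n-1$. There are at least seven of them, so they satisfy the hypothesis of Lemma \ref{differences}.

Together with $s_{n-1}$ they bound a convex polygon. Their half twists generate the braid group of that polygon, and some element $g$ of this group takes $c_0$ to $s_{n-1}$. The element $g\tau_{c_0}g^{-1}\tau_{c_0}^{-1}$ has degree zero, so it belongs to $H$. Thus $s_{n-1}\sim c_0$. Now apply powers of $\delta$ and use II).
\end{proof}

\item[IV)] \emph{The arc $h'$ is equivalent to the sides.}

\begin{proof}
The side $s=s_2$ meets $h'$ only at $2$. Choose a side $\eta$ disjoint from both. By II) and III), $H$ contains $\tau_\eta\tau_{h'}$ and $\tau_s\tau_\eta^{-1}$.

Conjugating the second element by the first gives $\tau_{\tau_{h'}(s)}\tau_\eta^{-1}\in H$. Conjugate this in turn by $\tau_s\tau_\eta^{-1}$. Since $\tau_s\tau_{h'}(s)=h'$ by \eqref{braid}, the result is $\tau_{h'}\tau_\eta^{-1}$.
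\end{proof}

\item[V)] \emph{The group $J$ generated by the half twists along $h$, $h'$ and the sides is normal in $\Br_n(U)$.}

\begin{proof}
Let $A$ be an annular neighbourhood of $\Delta\cup h$. Join the ends of $h$ by a simple path in $\Delta$ through all the points of $Q$. Together with $h$, this path forms a core circle of $A$. The half twists along its $n$ arcs generate the subgroup $J_A$ generated by the half twists along $h$ and the sides. By the description of annular braid groups in \cite{KP}, $J_A$ is normal in $\Br_n(A)$.

Let $u$ be the braid which pushes the point $0$ beside $h$ until it is near $3$, and returns it through the interior of $\Delta$. It lies in $\Br_n(A)$, so it normalizes $J_A$. Its path misses $h'$, so it fixes $h'$. Hence $u$ normalizes $J=\langle J_A,\tau_{h'}\rangle$.

In the same way, let $u'$ push the point $1$ beside $h'$ and back through $\Delta$. Using the annulus around $\Delta\cup h'$, and the fact that this path misses $h$, we see that $u'$ normalizes $J$.

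The union $\Delta\cup h\cup h'$ is a deformation retract of $U$. So $\Br_n(U)$ is generated by $u$, $u'$ and the half twists along the sides, and all of these normalize $J$.
\end{proof}
\end{enumerate}

By II), III) and IV), the set $E=\{h,h',s_0,\dots,s_{n-1}\}$ consists of equivalent arcs. Any two of its members meet at most eight sides altogether, and $n\geq15$. So Lemma \ref{differences} applies, and $H$ contains $J\cap\ker(\deg)$. By V) this subgroup is normal in $\Br_n(U)$. It contains $\tau_{s_1}\tau_{s_3}^{-1}$, which is $\sigma_1\sigma_3^{-1}$ for a disc slightly larger than $\Delta$. This proves (b). \qed

\begin{thebibliography}{99}

\bibitem{BG} Bedoya, N. A. V.; Gon\c calves, D. L.: \emph{Decomposability problem on branched coverings}. arXiv:0707.2949 (2007)

\bibitem{BG2} Bedoya, N. A. V.; Gon\c calves, D. L.: \emph{Indecomposability of branched coverings of even degree on the projective plane}. arXiv:1005.0606 (2010)

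\bibitem{BGK} Bedoya, N. A. V.; Gon\c calves, D. L.; Kudryavtseva, E.: \emph{Indecomposable branched coverings over the projective plane by surfaces $M$ with $\chi(M)\leq0$}. arXiv:1702.01822 (2017)

\bibitem{Be} Bely\u{\i}, G. V.: \emph{On Galois extensions of a maximal cyclotomic field}. Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43}, 267--276 (1979)

\bibitem{At} Conway, J. H.; Curtis, R. T.; Norton, S. P.; Parker, R. A.; Wilson, R. A.: \emph{Atlas of Finite Groups}. Oxford University Press (1985)

\bibitem{DDH} Diaz, S.; Donagi, R.; Harbater, D.: \emph{Every curve is a Hurwitz space}. Duke Math. J. \textbf{59}, 737--746 (1989)

\bibitem{DM} Dixon, J. D.; Mortimer, B.: \emph{Permutation Groups}. Springer-Verlag (1996)

\bibitem{DT} Dunfield, N. M.; Thurston, W. P.: \emph{Finite covers of random 3-manifolds}. Invent. Math. \textbf{166}, 457--521 (2006)

\bibitem{EL} Esterov, A.; Lang, L.: \emph{Braid monodromy of univariate fewnomials}. Geom. Topol. \textbf{25}, 3053--3077 (2021)

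\bibitem{FV} Fried, M. D.; V\"olklein, H.: \emph{The inverse Galois problem and rational points on moduli spaces}. Math. Ann. \textbf{290}, 771--800 (1991)

\bibitem{GG} Girondo, E.; Gonz\'alez-Diez, G.: \emph{A note on the action of the absolute Galois group on dessins}. Bull. London Math. Soc. \textbf{39}, 721--723 (2007)

\bibitem{GJ} Gonz\'alez-Diez, G.; Jaikin-Zapirain, A.: \emph{The absolute Galois group acts faithfully on regular dessins and on Beauville surfaces}. Proc. London Math. Soc. \textbf{111}, 775--796 (2015)

\bibitem{SGA} Grothendieck, A.: \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}. Lecture Notes in Math. \textbf{224}, Springer-Verlag (1971)

\bibitem{Gu} Guillot, P.: \emph{The Grothendieck--Teichm\"uller group of ${\rm PSL}(2,q)$}. J. Group Theory \textbf{21}, 241--251 (2018)

\bibitem{KP} Kent, R. P., IV; Peifer, D.: \emph{A geometric and algebraic description of annular braid groups}. Internat. J. Algebra Comput. \textbf{12}, 85--97 (2002)

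\bibitem{Ritt} Ritt, J. F.: \emph{Prime and composite polynomials}. Trans. Amer. Math. Soc. \textbf{23}, 51--66 (1922)

\bibitem{Ro} Roberts, D. P.: \emph{Hurwitz--Belyi maps}. Publ. Math. Besan\c con, 25--67 (2018)

\bibitem{RV} Roberts, D. P.; Venkatesh, A.: \emph{Hurwitz monodromy and full number fields}. Algebra Number Theory \textbf{9}, 511--545 (2015)

\bibitem{Sch} Schneps, L.: \emph{Dessins d'enfants on the Riemann sphere}. In: The Grothendieck Theory of Dessins d'Enfants, London Math. Soc. Lecture Note Ser. \textbf{200}, 47--77 (1994)

\bibitem{Wo} Wood, M. M.: \emph{An algebraic lifting invariant of Ellenberg, Venkatesh, and Westerland}. Res. Math. Sci. \textbf{8}, article 21 (2021)

\end{thebibliography}
\end{document}
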